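\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ad}{\textnormal{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Integral conjugacy classes]{Twisted conjugacy classes and integral
coadjoint orbits of loop groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mohrdieck and Wendt that a twisted or
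untwisted conjugacy class of a compact, simple, simply connected Lie group is
integral at level $a$ exactly when $a$ is an integer and the associated
coadjoint orbit of the loop group is integral. The proof consists of one
computation with the Maurer--Cartan equation and the observation that a surface
in the class lifts to the orbit by being contracted in the group. We also
compute the periods and recover the correspondence with highest weight
representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, simple, simply connected Lie group with an automorphism
$\tau$, possibly the identity. The $\tau$-twisted conjugacy class of $c\in G$ is
the set $\cC=\{kc\tau(k)^{-1}\mid k\in G\}$. On $\cC$, the Cartan 3-form $\eta$
of $G$ has a canonical primitive $\varpi$. The class is called integral at level
$a\in\R\setminus\{0\}$ if
$$
  a\int_N\eta-a\int_{\partial N}\varpi
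$$
is an integer for every 3-chain $N$ in $G$ whose boundary lies in $\cC$. This
condition selects the symmetric D-branes of the Wess--Zumino--Witten model
(\cite{AS}, \cite{G}), and it reappears in the theory of gerbes on $G$
(\cite{Me1}).

By work of Frenkel \cite{F} and Wendt \cite{W}, the pair $(\cC,a)$ determines a
coadjoint orbit $\cO$ of the twisted loop group, with a symplectic form
$\omega$. Mohrdieck and Wendt \cite[Theorem 5.4]{MW} proved that $\cC$ is
integral at level $a$ if and only if $a\in\Z$ and $\frac1{2\pi}\omega$ is
integral. The longest part of their argument lifts 2-cycles from $\cC$ to $\cO$.
They lift the triangles of a fine triangulation one at a time, and then close
the gaps along the edges and at the vertices. This requires the fibers of
$\cO\to\cC$ to be connected and simply connected, which is derived with the help
of the connectedness of stabilizers in $G$.

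Later work treats the comparison for general spaces with group valued moment
maps. Shahbazi \cite[Theorem 7.1]{Sh} uses relative gerbes, Laurent-Gengoux and
Xu \cite{LX} use Morita equivalence of groupoids, and Krepski uses equivariant
cohomology \cite[Theorem A.7]{Kr1} and Dixmier--Douady bundles
\cite[Theorem 5.5]{Kr2}. These results build on the equivalence between such
spaces and Hamiltonian loop group spaces, due to Alekseev, Malkin and Meinrenken
\cite[Theorem 8.3]{AMM} and extended to the twisted case in \cite{Me2},
\cite{Kn}.

The purpose of this note is to prove the theorem of \cite{MW} with none of these
tools. A surface in $\cC$ can be contracted in $G$, since
$\pi_1(G)=\pi_2(G)=0$. If the contraction is stationary near its two ends, then
\emph{its logarithmic derivative is already a surface in $\cO$}, whatever $\tau$
may be. So the whole cycle is lifted by one formula. We need no information
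about stabilizers, root systems or the fibers of $\cO\to\cC$, and no exact
sequence or spectral sequence.

The ingredients have precedents. The relation between $\omega$ and
$(\eta,\varpi)$ is \cite[Proposition 5.2]{MW}, and for $\tau=id$ it goes back to
\cite[Section 8]{AMM}; compare also \cite[Section 4.4]{PS}. We prove it anew in
a moving frame, where it takes a few lines, and $d\varpi=\eta|_\cC$ comes out as
a by-product. Filling in a surface in $G$ is how Witten \cite{Wi} defines the
Wess--Zumino term, and the view of the holonomy map as a model of the path
fibration of $G$ is classical. The final reduction modulo absolute 3-cycles is
as in \cite{MW}; a general form of it is the period criterion of \cite{D}. Our
contribution is the direct route through these ideas.

The note is arranged as follows. Section \ref{conj} fixes notation and lists the
topological facts we use. Section \ref{int} contains the complete proof, which
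gives the slightly stronger statement that the periods of $a(\eta,\varpi)$ are
generated by $a$ and the periods of $\frac1{2\pi}\omega$. Section \ref{weights}
is an application. There we combine the theorem with the structure theory of
affine Lie algebras to match integral classes with highest weights.

\section{Twisted conjugation}\label{conj}

We write $G$ as a matrix group. Let $\la\,,\ra$ be the invariant inner product
on its Lie algebra $\g$ for which long roots have square length $2$. It is a
multiple of the Killing form, hence $\tau$-invariant. A twisted conjugacy class
$\cC$ is an orbit of a compact group. So it is an embedded submanifold of $G$,
and for $c\in\cC$ the map $k\mapsto kc\tau(k)^{-1}$ from $G$ to $\cC$ has smooth
local sections. The tangent vectors to $\cC$ at $h$ are
$$
  A_\cC=Ah-h\tau(A),\qquad A\in\g\,.
$$
Let $\eta$ be the closed bi-invariant 3-form on $G$ given at the identity $e$ by
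$$
  \eta(A_1,A_2,A_3)=-\frac1{8\pi^2}\la A_1,[A_2,A_3]\ra\,.
$$
We use two classical facts about $G$.
\begin{itemize}
\item[(T1)] $\pi_2(G)=0$ (\cite[Section V.7]{BtD}).
\item[(T2)] The integrals of $\eta$ over 3-cycles in $G$ are exactly the
integers (\cite[Section 4.4]{PS}).
\end{itemize}
All chains are smooth singular chains with integer coefficients. Recall that
these compute the homology of a manifold, and that continuous maps and
homotopies between manifolds can be smoothed (\cite[Chapters 6 and 18]{L}).
Recall also that every class in $H_2$ of a space is the image of the fundamental
class of a closed oriented surface, not necessarily connected
(\cite[Section 2.1]{H}).

\section{Integral conjugacy classes}\label{int}

\subsection{The integrality condition}
The canonical 2-form on $\cC$ is
$$
  \varpi_h(A_\cC,B_\cC)=\frac1{8\pi^2}
  \bigl(\la\Ad_h\tau(A),B\ra-\la\Ad_h\tau(B),A\ra\bigr)\,.
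$$
Fix a real number $a\neq0$. For a 3-chain $N$ in $G$ with $\partial N$ in $\cC$,
put
$$
  I(N)=a\int_N\eta-a\int_{\partial N}\varpi\,.
$$

\begin{Definition}
Let $P(\cC)\subset\R$ be the group of all the numbers $I(N)$. The class $\cC$ is
integral at level $a$ if $P(\cC)\subset\Z$.
\end{Definition}

\begin{Remark}
In \cite{MW}, the form $\eta$ is printed with the opposite sign. With the
commutator as Lie bracket, that choice gives $d\varpi=-\eta|_\cC$, as in
\cite{AMM}. The definition in \cite{MW} presupposes $d\varpi=\eta|_\cC$, so one
of the two forms has to change sign. The group $P(\cC)$ is the same whichever
one does.
\end{Remark}

\subsection{Coadjoint orbits of loop groups}\label{coad}
The twisted loop group $L(G,\tau)$ consists of the smooth maps $g:\R\to G$ with
$g(\theta)=\tau(g(\theta+2\pi))$, and its Lie algebra $L(\g,\tau)$ is defined by
the same condition. A prime denotes $\partial/\partial\theta$, and integrals in
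$\theta$ are taken over $[0,2\pi]$. The coadjoint action at level $a$ is
$$
  g\cdot Y=gYg^{-1}-ag'g^{-1},\qquad Y\in L(\g,\tau)\,.
$$
Let $\cO$ be the orbit of an element $X$. A map from a manifold or a simplex $S$
to $\cO$ is smooth if it is locally of the form $x\mapsto g_x\cdot X$ with
$g_x(\theta)$ smooth in $(\theta,x)$. The Kirillov--Kostant form is the closed
2-form on $\cO$ whose value on the vectors generated by $B_1,B_2\in L(\g,\tau)$
is
\begin{equation}\label{omega}
  \omega_Y(B_1,B_2)=\frac1{2\pi}\int
  \bigl(\la Y,[B_1,B_2]\ra+a\la B_1',B_2\ra\bigr)\,d\theta\,.
\end{equation}
Let $P(\cO)$ be the group of integrals of $\frac1{2\pi}\omega$ over 2-cycles in
$\cO$. Integrality of $\frac1{2\pi}\omega$ means that $P(\cO)\subset\Z$.

For $Y\in L(\g,\tau)$, let $z_Y:\R\to G$ solve $z'=-\frac1aYz$ with $z(0)=e$,
and let $F(Y)=z_Y(2\pi)$ be the holonomy. Uniqueness of solutions gives
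\begin{equation}\label{z}
  z_{g\cdot Y}(\theta)=g(\theta)z_Y(\theta)g(0)^{-1},\qquad
  \tau(z_Y(\theta+2\pi))=z_Y(\theta)\,\tau(F(Y))\,.
\end{equation}
Since $g(0)=\tau(g(2\pi))$, the first equation shows that $F$ maps $\cO$ into
the twisted conjugacy class $\cC$ of $c=F(X)$. We say that $\cO$ corresponds to
$\cC$. Every class occurs, as one sees by applying the construction of section
\ref{proof} to a single point. The next lemma is the familiar statement
$\cO=F^{-1}(\cC)$ of \cite{F}, \cite{W}, with parameters.

\begin{Lemma}\label{orbit}
Let $Y_x\in L(\g,\tau)$, $x\in S$, be such that $Y_x(\theta)$ is smooth in
$(\theta,x)$ and $F(Y_x)\in\cC$ for all $x$. Then $x\mapsto Y_x$ is a smooth map
$S\to\cO$.
\end{Lemma}

\begin{proof}
Locally, write $F(Y_x)=k_xc\tau(k_x)^{-1}$ with $k_x$ smooth, and set
$g_x=z_{Y_x}\tau(k_x)z_X^{-1}$. The second equation in (\ref{z}) shows that
$g_x\in L(G,\tau)$. The first gives $z_{g_x\cdot X}=z_{Y_x}$, so
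$g_x\cdot X=Y_x$.
\end{proof}

\subsection{Comparison of the periods}

\begin{Prop}\label{form}
Let $Y:S\to\cO$ be smooth. Put $z(\theta,x)=z_{Y_x}(\theta)$ and $f=F\circ Y$,
and define a 2-form and a 1-form on $S$ by
$$
  \sigma=\int(z^*\eta)(\partial_\theta,\cdot\,,\cdot)\,d\theta,\qquad
  \nu=\frac1{8\pi^2}\int\la z^{-1}z',z^{-1}dz\ra\,d\theta\,,
$$
where $d$ differentiates along $S$. Then
\begin{equation}\label{main}
  \frac1{2\pi}Y^*\omega=a\,(\sigma-f^*\varpi+d\nu)\,.
\end{equation}
\end{Prop}

\begin{proof}
We evaluate both sides on two coordinate vector fields $\partial_1,\partial_2$
of $S$, and abbreviate $\la u\wedge v\ra=\la u_1,v_2\ra-\la u_2,v_1\ra$. Write
$Y=g\cdot X$ locally, so that $\partial_iY$ is generated by
$B_i=(\partial_ig)g^{-1}\in L(\g,\tau)$. Put
$$
  b_i=z^{-1}B_iz,\qquad \beta_i=z^{-1}\partial_iz,\qquad p=z^{-1}z'\,.
$$
Then $ab_i'=z^{-1}(aB_i'+[Y,B_i])z$, so the integrand in (\ref{omega}) is
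$a\la b_1',b_2\ra$. Moreover $b_i=\beta_i+b_i(0)$ by (\ref{z}). As $\omega$ is
skew-symmetric, we obtain
\begin{equation}\label{split}
  \frac1{2\pi}\omega_Y(B_1,B_2)
  =\frac a{8\pi^2}\int\la b'\wedge b\ra\,d\theta
  =\frac a{8\pi^2}\Bigl(\int\la\beta'\wedge\beta\ra\,d\theta
    +\la b(2\pi)\wedge b(0)\ra\Bigr)\,.
\end{equation}
With $A_i=B_i(2\pi)$ we have $b_i(2\pi)=\Ad_f^{-1}A_i$, $b_i(0)=\tau(A_i)$ and
$\partial_if=(A_i)_\cC$. By the definition of $\varpi$,
$$
  \la b(2\pi)\wedge b(0)\ra=-8\pi^2(f^*\varpi)(\partial_1,\partial_2)\,.
$$
The Maurer--Cartan equations $\partial_ip=\beta_i'+[p,\beta_i]$ and
$\partial_1\beta_2-\partial_2\beta_1=-[\beta_1,\beta_2]$ give
$$
  \la\beta'\wedge\beta\ra
  =\partial_1\la p,\beta_2\ra-\partial_2\la p,\beta_1\ra
   -\la p,[\beta_1,\beta_2]\ra\,.
$$
The integral of this over $\theta$ is
$8\pi^2(d\nu+\sigma)(\partial_1,\partial_2)$. Substituting in (\ref{split})
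proves (\ref{main}).
\end{proof}

The other ingredient is the following lifting property, which we prove in
section \ref{proof}.

\begin{Prop}\label{lift}
Let $S$ be a closed surface, or an open ball of any dimension. Every smooth map
$f:S\to\cC$ is of the form $F\circ Y$ with $Y:S\to\cO$ smooth.
\end{Prop}

Apply this first to the inclusion $f$ of a coordinate ball of $\cC$. Since $z$
is a homotopy from a constant map to $f$, the homotopy formula gives
$d\sigma=f^*\eta$. As $\omega$ is closed, differentiating (\ref{main}) yields
\begin{equation}\label{closed}
  d\varpi=\eta|_\cC\,.
\end{equation}

\begin{Theorem}\label{thm}
Let $\tau$ be any automorphism of $G$, let $\cC$ be a $\tau$-twisted conjugacy
class, and let $\cO$ be the corresponding coadjoint orbit at level $a\neq0$.
Then
$$
  P(\cC)=a\Z+P(\cO)\,.
$$
In particular, $\cC$ is integral at level $a$ if and only if $a\in\Z$ and
$\frac1{2\pi}\omega$ is integral on $\cO$.
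\end{Theorem}

\begin{proof}
Let $Z$ be a 2-cycle in $\cO$. The paths $z_Y|_{[0,2\pi]}$, with $Y$ running
through $Z$, sweep out a 3-chain $N_Z$ in $G$, the usual prism over $Z$. Its
boundary is $F_*Z$. Indeed, the end $\theta=0$ is a multiple of the constant
2-simplex at $e$ and is a cycle, so it is zero. Now integrate (\ref{main}) over
$Z$. The term $d\nu$ drops out by Stokes' theorem, because the restriction of
$\nu$ to an edge depends only on that edge. Hence
\begin{equation}\label{period}
  \frac1{2\pi}\int_Z\omega=I(N_Z)\,.
\end{equation}
By (T2), the values of $I$ on the 3-cycles of $G$ form the group $a\Z$. Thus
$a\Z+P(\cO)\subset P(\cC)$.

Conversely, let $N$ be a 3-chain with $\partial N$ in $\cC$. Represent the class
of $\partial N$ in $H_2(\cC)$ by a smooth map from a closed oriented surface,
and lift this map by Proposition \ref{lift}. We get a 2-cycle $Z$ in $\cO$ with
$\partial N-F_*Z=\partial M$ for some 3-chain $M$ in $\cC$. Then $N-N_Z-M$ is a
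cycle in $G$, and $I(M)=0$ by (\ref{closed}). So (T2) and (\ref{period}) give
\begin{equation}\label{mod}
  I(N)\in\frac1{2\pi}\int_Z\omega+a\Z\,,
\end{equation}
which is the opposite inclusion.
\end{proof}

\subsection{Proof of Proposition \ref{lift}}\label{proof}
As a map to $G$, the map $f$ is homotopic to the constant map $e$. For a ball
this is clear. For a surface it holds cell by cell, since $\pi_1(G)=\pi_2(G)=0$.
Choose a smooth homotopy $u:[0,2\pi]\times S\to G$ with $u=e$ for $\theta$ near
$0$ and $u=f$ for $\theta$ near $2\pi$, and put
$$
  Y=-a\,u'u^{-1}\,.
$$
This vanishes near both ends of the interval. Therefore the rule
$Y(\theta)=\tau(Y(\theta+2\pi))$ extends it to a smooth family of elements
$Y_x\in L(\g,\tau)$. By construction $z_{Y_x}=u(\cdot,x)$ on $[0,2\pi]$, so
$F(Y_x)=f(x)$. By Lemma \ref{orbit}, $Y$ is a smooth map to $\cO$. \qed

\section{Highest weights}\label{weights}

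It remains to make the integrality condition explicit. In this section $a>0$,
and $\tau$ is a diagram automorphism (possibly trivial) preserving a maximal
torus $T$ with Lie algebra $\h$. Put
$\Lambda=\{\lambda\in\h\mid\exp(2\pi\lambda)=e\}$. Let $L(\g,\tau)\oplus\R$ be
the central extension with cocycle $\frac1{2\pi}\int\la B_1',B_2\ra d\theta$, so
that (\ref{omega}) is the pairing of $(Y,a)$ with the bracket. We identify
$SU(2)$ with the unit quaternions, and quote two pieces of structure theory.

(S1) The trigonometric polynomials in $L(\g,\tau)\oplus\R$ make up the compact
form of the derived affine Lie algebra of $(\g,\tau)$ (\cite[Theorems 7.4 and
8.3]{K}). Number the vertices of its Dynkin diagram $0,\dots,l$, where
$1,\dots,l$ belong to $\g^\tau$. The Chevalley generators at the vertex $s$
define a homomorphism $\mathfrak{su}(2)\to L(\g,\tau)\oplus\R$ which sends the
quaternion $\mathbf i$ to the simple coroot $h_s=(\lambda_s,m_s)$, written in
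the compact form. The $h_s$ are a basis of $\h^\tau\oplus\R$. The canonical
central element is $(0,1)=\sum a_s^\vee h_s$, with positive integers $a_s^\vee$.

The $\lambda_s$ generate $\Lambda^\tau$. Indeed, $\Lambda^\tau$ has as a basis
the sums over the $\tau$-orbits of simple coroots of $G$. These sums are
$\lambda_1,\dots,\lambda_l$, except in the twisted case $A_{2l}$. There
$\lambda_l$ is twice such a sum, but $-\lambda_0$ is the sum of all simple
coroots of $G$.

For $X\in\h^\tau$, put $n_s=\la X,\lambda_s\ra+am_s$. This is the value of the
weight $(X,a)$ on $h_s$, and $\sum a_s^\vee n_s=a$.

(S2) Each $\tau$-twisted conjugacy class contains $c=F(X)=\exp(-2\pi X/a)$ for
exactly one $X\in\h^\tau$ with all $n_s\geq0$, that is, with $X/a$ in the
fundamental alcove. The stabilizer $K$ of $c$ has $T^\tau$ as a maximal torus
(\cite[Section 2.2]{Me2}, \cite[Appendix A]{FHT}), and it is connected
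(\cite{B}). The sign in the exponent is immaterial, since the negative of the
alcove is also a fundamental domain for the affine Weyl group.

\begin{Prop}\label{explicit}
For $X$ as in (S2), we have $P(\cC)=P(\cO)=\Z n_0+\dots+\Z n_l$.
\end{Prop}

\begin{proof}
Project the $s$-th homomorphism of (S1) to $L(\g,\tau)$ and integrate it for
each $\theta$. This gives a homomorphism $SU(2)\to L(G,\tau)$. It sends
$e^{t\mathbf i}\in U(1)$ to the constant loop $\exp(t\lambda_s)$, which fixes
$X$. Acting on $X$, we obtain a sphere $Z_s:SU(2)/U(1)\to\cO$. The pull-back of
$\omega$ to this sphere is invariant. Since $[\mathbf j,\mathbf k]=2\mathbf i$,
its value on $(\mathbf j,\mathbf k)$ at the base point is $2n_s$. On the unit
sphere, $\mathbf j$ and $\mathbf k$ generate orthogonal vectors of length $2$.
Hence $\int_{Z_s}\omega=\pm\frac{2n_s}4\cdot4\pi=\pm2\pi n_s$, and
$n_s\in P(\cO)$.

As $\pi_1(G)=\pi_2(G)=0$ and $K$ is connected, $\cC=G/K$ is simply connected and
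$H_2(\cC)\cong\pi_2(\cC)\cong\pi_1(K)$. The map $F\circ Z_s$ is induced by a
homomorphism $SU(2)\to G$, namely evaluation at $2\pi$. So it corresponds, up to
sign, to the loop $\exp(t\lambda_s)$ in $K$. These loops generate
$\pi_1(T^\tau)=\Lambda^\tau$, which maps onto $\pi_1(K)$. Therefore the cycle
$Z$ in (\ref{mod}) can always be taken to be an integral combination of the
$Z_s$. Since $a=\sum a_s^\vee n_s$, it follows that
$P(\cC)\subset\sum\Z n_s\subset P(\cO)\subset P(\cC)$.
\end{proof}

An irreducible highest weight module is integrable exactly when its highest
weight takes non-negative integer values on the simple coroots
(\cite[Lemma 10.1]{K}). So we arrive at the correspondence stated in \cite{MW}.

\begin{Cor}
For a positive integer $a$, the assignment $\cC\mapsto(X,a)$ is a bijection from
the $\tau$-twisted conjugacy classes which are integral at level $a$ to the
highest weights of the integrable irreducible highest weight modules of level
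$a$ over the derived affine Lie algebra of $(\g,\tau)$.
\end{Cor}

\begin{Example}
Let $G=SU(3)$ with $\tau\neq id$, and let $H=\textnormal{diag}(i,0,-i)$. Then
$h_0=(-H,\frac12)$ and $h_1=(2H,0)$. For $X=xH$ we get $n_0=\frac a2-2x$ and
$n_1=4x$, so that $2n_0+n_1=a$. There are $\lfloor a/2\rfloor+1$ integral
classes at a positive integer level $a$ (compare \cite{St}). The class of the
identity is one of them only when $a$ is even.
\end{Example}

\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin, E.~Meinrenken, \emph{Lie group valued
moment maps}, J. Differential Geom. 48 (1998), 445--495.

\bibitem[AS]{AS} A.~Alekseev, V.~Schomerus, \emph{D-branes in the WZW model},
Phys. Rev. D 60 (1999), 061901.

\bibitem[B]{B} A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes
de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem[BtD]{BtD} T.~Br\"ocker, T.~tom Dieck, \emph{Representations of compact
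Lie groups}, Springer, 1985.

\bibitem[D]{D} D.~Djounvouna, \emph{Periods, prequantization, and rigidity in
relative multisymplectic geometry}, arXiv:2607.07149.

\bibitem[FHT]{FHT} D.~Freed, M.~Hopkins, C.~Teleman, \emph{Twisted K-theory and
loop group representations}, arXiv:math/0312155.

\bibitem[F]{F} I.~Frenkel, \emph{Orbital theory for affine Lie algebras},
Invent. Math. 77 (1984), 301--352.

\bibitem[G]{G} K.~Gaw\c{e}dzki, \emph{Conformal field theory: a case study},
arXiv:hep-th/9904145.

\bibitem[H]{H} A.~Hatcher, \emph{Algebraic topology}, Cambridge University
Press, 2002.

\bibitem[K]{K} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Kn]{Kn} F.~Knop, \emph{Multiplicity free quasi-Hamiltonian manifolds},
arXiv:1612.03843.

\bibitem[Kr1]{Kr1} D.~Krepski, \emph{Pre-quantization of the moduli space of
flat $G$-bundles over a surface}, arXiv:0708.1269.

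\bibitem[Kr2]{Kr2} D.~Krepski, \emph{Groupoid equivariant prequantization},
arXiv:1611.04711.

\bibitem[LX]{LX} C.~Laurent-Gengoux, P.~Xu, \emph{Quantization of
quasi-presymplectic groupoids and their Hamiltonian spaces},
arXiv:math/0311154.

\bibitem[L]{L} J.~M.~Lee, \emph{Introduction to smooth manifolds}, 2nd ed.,
Springer, 2013.

\bibitem[Me1]{Me1} E.~Meinrenken, \emph{The basic gerbe over a compact simple
Lie group}, Enseign. Math. 49 (2003), 307--333.

\bibitem[Me2]{Me2} E.~Meinrenken, \emph{Convexity for twisted conjugation},
arXiv:1512.09000.

\bibitem[MW]{MW} S.~Mohrdieck, R.~Wendt, \emph{Twisted conjugacy classes,
coadjoint orbits of loop groups, and D-branes in the WZW model},
arXiv:math/0303118.

\bibitem[PS]{PS} A.~Pressley, G.~Segal, \emph{Loop groups}, Oxford University
Press, 1986.

\bibitem[Sh]{Sh} Z.~Shahbazi, \emph{Pre-quantization of quasi-Hamiltonian
spaces}, arXiv:math/0508051.

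\bibitem[St]{St} S.~Stanciu, \emph{An illustrated guide to D-branes in $SU_3$},
arXiv:hep-th/0111221.

\bibitem[W]{W} R.~Wendt, \emph{Weyl's character formula for non-connected Lie
groups and orbital theory for twisted affine Lie algebras}, J. Funct. Anal. 180
(2001), 31--65.

\bibitem[Wi]{Wi} E.~Witten, \emph{Non-abelian bosonization in two dimensions},
Comm. Math. Phys. 92 (1984), 455--472.

\end{thebibliography}

\end{document}
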